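\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\E{{\mathcal E}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\spann{\operatorname{span}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\uu{{\mathfrak u}}

\title{Which compact sets are spectra\\ of frequently hypercyclic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Shkarin proved that a frequently hypercyclic operator has perfect spectrum and
asked which compact sets are spectra of such operators on $\ell_2$. We show
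that a non-empty compact set $K\subset\C$ has this property if and only if each
connected component of $K$ contains an accumulation point of $K\cap\T$, where
$\T$ is the unit circle. The condition is necessary on every Banach space, even
for reiterative hypercyclicity. It is sufficient on every separable complex
Banach space containing a complemented infinite dimensional subspace with an
unconditional basis. It follows that the spectrum of a frequently hypercyclic
operator cannot meet $\T$ in a finite set, which answers a question of Beise,
and that some real Banach space with an unconditional basis carries no
frequently hypercyclic operator, which answers a question of De la Rosa,
Frerick, Grivaux and Peris.
\end{abstract}

\section{Introduction}

Banach spaces in this article are non-zero and may be real or complex. We write
$\T$ for the unit circle in $\C$, $\N$ for the positive integers and $\Z_+$ for
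$\N\cup\{0\}$. The algebra of bounded linear operators on a Banach space $X$ is
denoted by $L(X)$ and the dual space by $X^*$. The spectrum $\sigma(T)$ of an
operator on a real space is understood to be the spectrum of its
complexification.

An operator $T\in L(X)$ is {\it hypercyclic} if it has a dense orbit. It is
{\it chaotic} if in addition its periodic points are dense, and it is {\it
mixing} if for all non-empty open sets $U,V\subseteq X$ the set $T^n(U)$ meets
$V$ for every large $n$. See the books \cite{bm,gp} for background. The {\it
lower density}, the {\it upper density} and the {\it upper Banach density} of
$A\subseteq\Z_+$ are, respectively,
$$
\liminf_{N\to\infty}\frac{|A\cap[0,N)|}{N},\qquad
\limsup_{N\to\infty}\frac{|A\cap[0,N)|}{N},\qquad
\lim_{N\to\infty}\sup_{k\in\Z_+}\frac{|A\cap[k,k+N)|}{N}.
$$

\noindent{\bf Definition 1.} \ An operator $T\in L(X)$ is {\it frequently
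hypercyclic} \cite{bagri} if there is $x\in X$ such that
$\{n\in\Z_+:T^nx\in U\}$ has positive lower density whenever $U\subseteq X$ is
open and non-empty. Replacing the lower density by the upper density or by the
upper Banach density, one obtains the definitions of {\it $\uu$-frequently
hypercyclic} \cite{shk} and of {\it reiteratively hypercyclic} \cite{bmpp}
operators.

\medskip

Each of these three properties implies the next one. Shkarin \cite{shk} showed
that the spectrum of a $\uu$-frequently hypercyclic operator on a complex
Banach space has no isolated points. He also showed that the spectra of
hypercyclic operators on complex $\ell_2$ are exactly the non-empty compact
sets $K$ for which $K\cup\T$ is connected, and he posed the following problem
\cite[Question~4]{shk}.

\medskip

\noindent{\bf Question 1.} \ Describe the compact sets that occur as spectra of
frequently hypercyclic operators on $\ell_2$, and those that occur as spectra
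of $\uu$-frequently hypercyclic operators on $\ell_2$.

\medskip

Cardeccia and Muro \cite{cm} extended the theorem on isolated points to
reiteratively hypercyclic operators. Beise \cite{beise} found a further
obstruction. He proved that $T$ is not frequently hypercyclic if $\sigma(T)$
has a relatively open component which lies in the closed unit disk and meets
$\T$ in a finite set of a suitable arithmetic type: for example, in at most two
points, in roots of unity, or in points with rationally independent arguments.
He asked whether the spectrum of a frequently hypercyclic operator can lie in
the closed unit disk and meet $\T$ in three, or in finitely many, points. As
explained in \cite{beise}, the statement quoted from a preprint in
\cite[Theorem~9.43]{gp} conflicts with his result and has been withdrawn.

In the opposite direction, an operator with a perfectly spanning set of
unimodular eigenvectors is frequently hypercyclic \cite{bagri,gri}. De la Rosa,
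Frerick, Grivaux and Peris \cite{dfgp} used this to construct a frequently
hypercyclic operator on each separable complex Banach space with an
unconditional Schauder decomposition. Frequently hypercyclic operators on
$\ell_2$ beyond the reach of this criterion were found in \cite{gmm}. The
criterion requires $\sigma(T)\cap\T$ to be uncountable, and it turns out that
the true condition is weaker.

\medskip

\noindent{\bf Definition 2.} \ Let $K\subset\C$ be non-empty and compact. A set
$\Lambda\subseteq K$ is {\it ample} in $K$ if each connected component of $K$
contains an accumulation point of $\Lambda$. We call $K$ {\it admissible} if
$K\cap\T$ is ample in $K$.

\medskip

Let $\mathcal X$ be the class of separable complex Banach spaces that have a
complemented infinite dimensional subspace with an unconditional basis. It
contains $c_0$, $C[0,1]$, $\ell_p$ and $L_p[0,1]$ for $1\leq p<\infty$. Our
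main result gives a complete answer to Question~1.

\begin{theorem}\label{main}
Let $X\in\mathcal X$. For a non-empty compact set $K\subset\C$ the following
are equivalent.
\begin{itemize}\itemsep0pt
\item[\rm(a)] $K$ is admissible.
\item[\rm(b)] $K$ is the spectrum of a frequently hypercyclic operator on $X$.
\item[\rm(c)] $K$ is the spectrum of a $\uu$-frequently hypercyclic operator on
$X$.
\item[\rm(d)] $K$ is the spectrum of a reiteratively hypercyclic operator on
some Banach space.
\end{itemize}
\end{theorem}

For instance, the segment $[1/2,2]$, the circle $|z-1|=1$ and the polygons
inscribed in $\T$ are perfect sets which are spectra of hypercyclic operators,
but none of them is admissible. On the other hand, the union of the radii
$[0,1]$ and $[0,e^{i/n}]$, $n\in\N$, is admissible. Hence the spectrum of a
frequently hypercyclic operator on $\ell_2$ may meet $\T$ in nothing more than
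a convergent sequence and its limit.

We prove the two halves of Theorem~\ref{main} in the following form.

\begin{theorem}\label{nec}
The spectrum of a reiteratively hypercyclic operator $T$ on a real or complex
Banach space is admissible. In particular, $\sigma(T)\cap\T$ is infinite.
\end{theorem}

This contains the spectral obstructions of \cite{shk,cm,beise} mentioned above
and answers Beise's question in the negative. No assumption is made on the
arithmetic of $\sigma(T)\cap\T$ or on the spectral radius.

\begin{theorem}\label{suf}
Let $X\in\mathcal X$, let $K\subset\C$ be non-empty and compact, and let
$\Lambda\subseteq K\cap\T$ be ample in $K$. Then there is a frequently
hypercyclic and mixing operator $T\in L(X)$ with $\sigma(T)=K$ whose
eigenvectors with eigenvalues in $\Lambda$ span a dense subspace of $X$.
\end{theorem}

The freedom in the choice of $\Lambda$ allows us to describe the spectra of
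chaotic operators as well.

\begin{corollary}\label{chaos}
Let $X\in\mathcal X$. A non-empty compact set $K\subset\C$ is the spectrum of a
chaotic operator on $X$ if and only if the set of roots of unity belonging to
$K$ is ample in $K$.
\end{corollary}

We turn to real spaces. For the classical sequence spaces only the obvious
symmetry has to be added.

\begin{corollary}\label{real}
A non-empty compact set $K\subset\C$ is the spectrum of a frequently
hypercyclic operator on the real space $c_0$ or $\ell_p$, $1\leq p<\infty$, if
and only if $K$ is admissible and symmetric about the real axis.
\end{corollary}

Gowers \cite{gow} constructed a real Banach space $X_G$ with an unconditional
basis on which, as shown in \cite{gm}, each bounded operator is the sum of a
diagonal operator and a strictly singular one. It is proved in \cite{dfgp} that
$X_G$ carries no chaotic operator. The authors of \cite{dfgp} asked whether
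$X_G$ carries a frequently hypercyclic operator and, more generally, whether
some real space with an unconditional basis fails to carry one.

\begin{corollary}\label{gowers}
There is no reiteratively hypercyclic operator on the real space $X_G$. In
particular, there is no frequently hypercyclic operator on $X_G$.
\end{corollary}

\section{Proof of Theorem~\ref{nec}}

The following statement applies to every orbit. It resembles the
Katznelson--Tzafriri theorem \cite{kt}, but assumes no bound on the powers of
$T$.

\begin{theorem}\label{density}
Let $X$ be a complex Banach space and $T\in L(X)$. Suppose that
$\sigma(T)\cap\T\subseteq\{\lambda_1,\dots,\lambda_m\}$, where $m\in\N$ and the
$\lambda_j$ are distinct points of $\T$. Put $p(z)=\prod_{j=1}^m(z-\lambda_j)$.
Then for all $x\in X$, $f\in X^*$ and $\epsilon>0$ the set
\begin{equation}\label{setA}
A=\{n\in\Z_+:\|T^nx\|\leq1\ \text{ and }\ |f(p(T)T^nx)|\geq\epsilon\}
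\end{equation}
has upper Banach density $0$.
\end{theorem}

The idea of interpolating an orbit by an entire function with few zeros is due
to Shkarin \cite{shk}, and a splitting of this function into parts attached to
the points $\lambda_j$ is used by Beise \cite{beise}. Here the spectrum may
stick out of the unit disk, so that orbits may grow exponentially. For this
reason we work with a finite piece of an orbit, both ends of which are bounded.

\begin{lemma}\label{approx}
Let $T$ be as in Theorem~$\ref{density}$ and $0<\delta<1$. There is
$C=C(T,\delta)>0$ with the following property. If $N\in\N$, $\|f\|\leq1$,
$\|x\|\leq1$ and $\|T^Nx\|\leq1$, then there are polynomials $Q_1,\dots,Q_m$ of
degree at most $\delta N$ such that
\begin{equation}\label{appr}
\Bigl|f(T^nx)-\sum_{j=1}^m\lambda_j^nQ_j(n)\Bigr|\leq\frac C{n+1}+\frac C{N-n}
\qquad\text{for }0\leq n<N.
\end{equation}
\end{lemma}

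\begin{proof}
Put $a=\delta/8$ and $r=e^{-a/2}$. Choose $s\in(0,a)$ so small that the arcs
$I_j=\{\lambda_je^{it}:|t|<s\}$ have disjoint closures and their union has
harmonic measure at most $1/2$ in the unit disk at each point of the circle
$|z|=r$. The set $J=\T\setminus\bigcup_jI_j$ consists of $m$ closed arcs
disjoint from $\sigma(T)$. Hence $R(z)=(zI-T)^{-1}$ and its derivative are
bounded on $J$. Consider the polynomial
$$
\Phi(z)=\sum_{n=0}^{N-1}f(T^nx)z^{N-1-n}.
$$
Since $(zI-T)\sum_{n<N}z^{N-1-n}T^n=z^NI-T^N$, we have
\begin{equation}\label{res}
\Phi(z)=z^Nf(R(z)x)-f(R(z)T^Nx)\qquad\text{for }z\in J.
\end{equation}
Thus $|\Phi|\leq C_1$ on $J$, where $C_1\geq1$ depends only on $T$ and
$\delta$. Let $M=\max\{1,\max_\T|\Phi|\}$. Subharmonicity of $\log|\Phi|$ gives
$|\Phi(z)|\leq C_1M^{1/2}$ for $|z|=r$. The maximum principle for
$z^{-N}\Phi(z)$ in $|z|\geq r$ then gives $M\leq r^{-N}C_1M^{1/2}$. That is,
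\begin{equation}\label{sub}
M\leq C_1^2e^{aN}.
\end{equation}

For $0\leq n<N$ we have
$$
f(T^nx)=\frac1{2\pi i}\int_\T\Phi(z)z^{n-N}\,dz.
$$
By (\ref{res}) and one integration by parts, the integral over $J$ is
$O\bigl(\frac1{n+1}+\frac1{N-n}\bigr)$, with a constant depending only on $T$
and $\delta$. The contribution of $I_j$ is
$$
\lambda_j^n\int_{-s}^sg_j(t)e^{int}\,dt,\qquad\text{where}\quad
g_j(t)=\frac1{2\pi}\Phi(\lambda_je^{it})(\lambda_je^{it})^{1-N}.
$$
Let $d=\lceil e^2aN\rceil$ and
$$
Q_j(w)=\sum_{k=0}^{d-1}\frac{(iw)^k}{k!}\int_{-s}^sg_j(t)t^k\,dt.
$$
The degree of $Q_j$ is at most $d-1<\delta N$. Since $|nt|\leq aN$ and
$\int_{-s}^s|g_j|\leq M$, Taylor's formula and (\ref{sub}) yield
$$
\Bigl|\int_{-s}^sg_j(t)e^{int}\,dt-Q_j(n)\Bigr|\leq M\frac{(aN)^d}{d!}\leq
M\Bigl(\frac{eaN}d\Bigr)^d\leq Me^{-d}\leq C_1^2e^{-6aN}.
$$
The last expression is $O(1/N)$, and (\ref{appr}) follows.
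\end{proof}

The next lemma says that a polynomial of small degree varies slowly at most
integers. It rests on a classical weak type estimate for the logarithmic
derivative, see \cite{mf}. We include the short proof.

\begin{lemma}\label{slow}
For $m\in\N$ and $\eta>0$ there is $c=c(m,\eta)$ such that for every complex
polynomial $Q$ of degree at most $d$ the inequalities
\begin{equation}\label{sl}
|Q(n+k)-Q(n)|\leq\eta|Q(n)|,\qquad 0\leq k\leq m,
\end{equation}
hold for all but at most $cd$ integers $n$.
\end{lemma}

\begin{proof}
We may assume that $Q$ has degree exactly $d\geq1$. Define $b>0$ by
$e^{2bm}=1+\eta$ and let $E=\{t\in\R:|Q'(t)|\geq2b|Q(t)|\}$. This set contains
the real zeros of $Q$. If $[n,n+m]$ does not meet $E$, then integration of
$Q'/Q$ gives (\ref{sl}). The set $E$ is described by a real polynomial
inequality of degree $2d$ and therefore consists of at most $2d$ intervals,
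some of which may be points. Hence the number of exceptional $n$ is at most
${\rm mes}\,E+2d(m+1)$, and it remains to estimate the Lebesgue measure
${\rm mes}\,E$.

Write $Q'/Q=S_1+S_2$, where $S_1(z)=\sum(z-\zeta)^{-1}$, the sum being taken
over the $d_1$ zeros $\zeta$ of $Q$ with $\im\zeta\leq0$, counted with
multiplicity. The function $\phi=iS_1$ has non-negative real part in the closed
upper half-plane. Hence there the rational function $\psi=\phi/(\phi+b)$
satisfies $|\psi|\leq1$ and $\re\psi\geq0$, and $\re\psi\geq1/2$ whenever
$|\phi|\geq b$. Since $\psi(z)=id_1/(bz)+O(|z|^{-2})$ at infinity, integration
over the boundaries of large half-disks gives $\int_\R\re\psi=\pi d_1/b$. Thus
${\rm mes}\{t\in\R:|S_1(t)|\geq b\}\leq2\pi d_1/b$. By complex conjugation the
same holds for $S_2$, with $d-d_1$ in place of $d_1$. Therefore
${\rm mes}\,E\leq2\pi d/b$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{density}$]
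We may assume that $\|f\|\leq1$. Let $L=\max_{0\leq k\leq m}\|T^k\|$. Since the
Vandermonde matrix of $\lambda_1,\dots,\lambda_m$ is invertible, there is $B>0$
such that
\begin{equation}\label{van}
\sum_{j=1}^m|\xi_j|\leq B\max_{0\leq k<m}\Bigl|\sum_{j=1}^m\lambda_j^k\xi_j\Bigr|
\qquad\text{for all }\xi_1,\dots,\xi_m\in\C.
\end{equation}
Fix $\eta>0$ with $2B\eta\leq1$ and $2^m\eta(2BL+2)<\epsilon$, and let
$c=c(m,\eta)$ be given by Lemma~\ref{slow}. Next take any $\delta\in(0,1)$, the
constant $C$ of Lemma~\ref{approx} and an integer $n_0\geq2C/\eta$.

Suppose first that $0$ and $N\geq1$ belong to $A$, and let $Q_j$ be the
polynomials of Lemma~\ref{approx}. We claim that no $n\in A$ with
$n_0\leq n\leq N-m-n_0$ satisfies (\ref{sl}) for all of $Q_1,\dots,Q_m$.
Assume that $n$ does. Put $\xi_j=\lambda_j^nQ_j(n)$ and $\rho=\sum_j|\xi_j|$.
By (\ref{appr}) and (\ref{sl}),
\begin{equation}\label{loc}
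\Bigl|f(T^{n+k}x)-\sum_{j=1}^m\lambda_j^k\xi_j\Bigr|\leq\eta(1+\rho)
\qquad\text{for }0\leq k\leq m.
\end{equation}
As $n\in A$, we have $|f(T^{n+k}x)|\leq L$ for these $k$. Hence (\ref{van})
gives $\rho\leq BL+(1+\rho)/2$, that is, $\rho\leq2BL+1$. The polynomial $p$
vanishes at each $\lambda_j$, and the moduli of its coefficients add up to at
most $2^m$. Combining the inequalities (\ref{loc}) with these coefficients, we
get
$$
|f(p(T)T^nx)|\leq2^m\eta(1+\rho)<\epsilon,
$$
which contradicts $n\in A$. This proves the claim. By Lemma~\ref{slow},
$$
|A\cap[0,N]|\leq mc\delta N+2n_0+m.
$$

The constants here do not depend on $x$. If an interval contains at least two
elements of $A$, let $l$ and $l+N$ be the first and the last of them, and apply
the above estimate to $T^lx$. It follows that the upper Banach density of $A$
is at most $mc\delta$. Since $c$ does not depend on $\delta$, this density is
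$0$.
\end{proof}

To pass to components of the spectrum we need an elementary remark and a
well-known property of hypercyclic operators, see \cite{wen}.

\begin{lemma}\label{clopen}
If $\Lambda\subseteq K$ is not ample in $K$, then $K$ has a non-empty
relatively open and closed subset $F$ for which $F\cap\Lambda$ is finite.
\end{lemma}

\begin{proof}
Some component of $K$ is disjoint from the closed set $\Lambda'$ of
accumulation points of $\Lambda$. A component of a compact Hausdorff space is
the intersection of the open and closed sets containing it. By compactness, one
of these sets, say $F$, is disjoint from $\Lambda'$. Since $F$ is compact,
$F\cap\Lambda$ is finite.
\end{proof}

\begin{thmA}
If $T$ is a hypercyclic operator on a Banach space and $p$ is a non-zero
polynomial with coefficients in the scalar field, then $p(T)$ has dense range.
\end{thmA}

\begin{proof}[Proof of Theorem~$\ref{nec}$]
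Let $x\in X$ be a vector as in the definition of reiterative hypercyclicity. If
$X$ is real, let $X_\C\supset X$ and $T_\C$ be the complexifications; otherwise
let $X_\C=X$ and $T_\C=T$. Assume that $\sigma(T)$ is not admissible. By
Lemma~\ref{clopen}, it has a non-empty relatively open and closed subset $F$
with $F\cap\T$ finite. Let $P\neq0$ be the Riesz projection of $T_\C$
associated with $F$, and let $S$ be the restriction of $T_\C$ to $P(X_\C)$.
Then $\sigma(S)=F$. Choose a set $\{\lambda_1,\dots,\lambda_m\}\subset\T$,
$m\geq1$, which contains $F\cap\T$ and is closed under conjugation. The
corresponding polynomial $p$ has real coefficients.

By Theorem~A, the operator $p(S)P=Pp(T_\C)$ does not vanish on $X$. Hence there
are a continuous functional $f$ on $P(X_\C)$ and $\epsilon>0$ for which the
open set
$$
U=\{u\in X:\|Pu\|<1\ \text{ and }\ |f(p(S)Pu)|>\epsilon\}
$$
is non-empty. Since $PT^nx=S^nPx$, the set $\{n:T^nx\in U\}$ is contained in
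the set (\ref{setA}) formed for the operator $S$ and the vector $Px$. By
Theorem~\ref{density} it has upper Banach density $0$, contrary to the choice
of $x$.
\end{proof}

\section{Jordan chains and frequent hypercyclicity}

In this section $X$ is a separable complex Banach space and $T\in L(X)$. We
establish a criterion for frequent hypercyclicity that needs only countably
many eigenvalues.

\medskip

\noindent{\bf Definition 3.} \ An eigenvector $u$ of $T$ with eigenvalue
$\lambda\in\T$ is {\it regular} if there is a sequence $u_0=u,u_1,u_2,\dots$ in
$X$ such that
\begin{equation}\label{chain}
Tu_k=\lambda(u_k+u_{k-1})\ \ \text{for }k\in\N,\qquad
\sum_{k=0}^\infty\frac{t^k}{k!}\|u_k\|<\infty\ \ \text{for all }t>0.
\end{equation}
We denote by $\E$ the linear span of the regular eigenvectors of $T$.

\begin{theorem}\label{crit}
If $\E$ is dense in $X$, then $T$ is frequently hypercyclic and mixing.
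\end{theorem}

We shall use two standard facts. First, the sequence $(c\sqrt n)$ is uniformly
distributed modulo $1$ for every $c>0$, see \cite[Chapter~1]{kn}. Second, if
$v$ is a finite sum of eigenvectors with unimodular eigenvalues, then its orbit
is bounded and the set $\{n:\|T^nv-v\|<\eta\}$ has bounded gaps for each
$\eta>0$. The latter holds because every point of a torus is uniformly
recurrent under a rotation.

The chains (\ref{chain}) allow us to multiply the orbit of a vector of $\E$ by
a slowly oscillating factor.

\begin{lemma}\label{modul}
Let $v\in\E$, $q>0$ and $L\in\N$. Then there is $y\in X$ such that
$T^ny-\sin^{2L}(q\sqrt n)\,T^nv\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
By linearity we may assume that $v=u_0$, where $(u_k)$ and $\lambda$ are as in
Definition~3. The function $F(w)=\sin^{2L}(q\sqrt w)$ is entire. For $s\geq0$
and $w\in\C$ we have
$$
|\im\sqrt{s+w}|^2=\tfrac12(|s+w|-s-\re w)\leq|w|,
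$$
and so $|F(s+w)|\leq e^{2Lq\sqrt{|w|}}$. Cauchy's estimate on the circle
$|w|=k^2$ gives
$$
|F^{(k)}(s)|\leq k!\,k^{-2k}e^{2Lqk}\leq\frac{e^{2Lqk}}{k!}
\qquad\text{for }s\geq0,\ k\in\N.
$$
Let $\Delta F(s)=F(s+1)-F(s)$. Since $\Delta^kF(n)$ is an average of values of
$F^{(k)}$ on $[n,n+k]$, we obtain
\begin{equation}\label{diff}
|\Delta^kF(n)|\leq\frac{e^{2Lqk}}{k!}\qquad\text{for }n,k\in\Z_+.
\end{equation}
Moreover, $|F'(s)|\leq Lq/\sqrt s$ for $s>0$. Hence $\Delta^kF(n)\to0$ as
$n\to\infty$ for each $k\geq1$.

Put $y=\sum_{k\geq0}\Delta^kF(0)u_k$. The series converges absolutely by
(\ref{chain}) and (\ref{diff}). Using (\ref{chain}) and the identity
$\Delta^kF(n)+\Delta^{k+1}F(n)=\Delta^kF(n+1)$, we get by induction
$T^ny=\lambda^n\sum_{k\geq0}\Delta^kF(n)u_k$. Thus
$$
T^ny-F(n)T^nv=\lambda^n\sum_{k=1}^\infty\Delta^kF(n)u_k,
$$
which tends to $0$ by dominated convergence.
\end{proof}

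For $y\in X$ let
$$
\mathcal M(y)=\sup_{N\in\N}\frac1N\sum_{n=0}^{N-1}\|T^ny\|\in[0,\infty].
$$
Note that $\|y\|\leq\mathcal M(y)$ and that
$\mathcal M(\sum y_k)\leq\sum\mathcal M(y_k)$ for every convergent series.

\begin{lemma}\label{small}
Let $v\in\E$ and $q,\eta>0$. Then there are $L\in\N$, $m\in\Z_+$ and $y\in X$
such that $\mathcal M(y)\leq\eta$ and
$T^ny-\sin^{2L}(q\sqrt n)\,T^{n+m}v\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
The Ces\`aro means of $F(n)=\sin^{2L}(q\sqrt n)$ converge to
$\frac1\pi\int_0^\pi\sin^{2L}t\,dt$, and this number tends to $0$ as
$L\to\infty$. Since the orbit of $v$ is bounded, for large $L$ the vector $y_0$
provided by Lemma~\ref{modul} satisfies
$\limsup_N\frac1N\sum_{n<N}\|T^ny_0\|<\eta$. Then
$s_N=\sum_{n<N}(\|T^ny_0\|-\eta)$ tends to $-\infty$, and so attains its
maximum over $\Z_+$ at some $m$. Put $y=T^my_0$. The inequalities
$s_{m+N}\leq s_m$ mean that $\mathcal M(y)\leq\eta$. The second assertion holds
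because $F(n+m)-F(n)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{crit}$]
Take a sequence $(v_k)_{k\in\N}$ in $\E$, every tail of which is dense in $X$.
We construct vectors $y_k$ and numbers $d_k>0$ inductively. At step $k$ apply
Lemma~\ref{small} with $v=v_k$, $q=2^{-k}$ and
$$
\eta=2^{-k}\min\bigl(\{1\}\cup\{d_j/(2j):j<k\}\bigr).
$$
This gives $L_k$, $m_k$ and $y_k$. Let $d_k$ be the lower density of
$$
A_k=\{n\in\Z_+:\|T^n(y_1+\dots+y_k)-v_k\|<1/k\}.
$$
We have to check that $d_k>0$. The functions
$h_j(\theta)=\sin^{2L_j}(2^{-j}\theta)$, $j\leq k$, have period $2^k\pi$. On
the set $\Theta=2^{k-1}\pi+2^k\pi\Z$ we have $h_k=1$ and $h_j=0$ for $j<k$.
Since the orbits of $v_1,\dots,v_k$ are bounded, there is $\beta\in(0,1)$ such
that
$$
\Bigl\|\sum_{j=1}^kh_j(\sqrt n)T^{n+m_j}v_j-T^{n+m_k}v_k\Bigr\|<\frac1{3k}
$$
for all $n$ in the set $B=\{n:{\rm dist}(\sqrt n,\Theta)\leq\beta\}$. This set
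has positive density and is a union of disjoint intervals of integers whose
lengths tend to infinity. The set
$G=\{n:\|T^{n+m_k}v_k-v_k\|<1/(3k)\}$ has bounded gaps. Hence $B\cap G$ has
positive lower density. By the choice of $y_1,\dots,y_k$, all but finitely many
elements of $B\cap G$ belong to $A_k$. Thus $d_k>0$.

Since $\|y_k\|\leq2^{-k}$, we can put $x=\sum_ky_k$. The remainder
$r_k=\sum_{j>k}y_j$ satisfies $\mathcal M(r_k)\leq d_k/(2k)$. Therefore
$\{n:\|T^nr_k\|\geq1/k\}$ has upper density at most $d_k/2$, and
$\{n:\|T^nx-v_k\|<2/k\}$ has lower density at least $d_k/2$. Each non-empty
open set contains the ball of radius $2/k$ about $v_k$ for some $k$. Hence $T$
is frequently hypercyclic.

Mixing follows by a standard argument, compare \cite[Chapter~2]{bm}. If $u$ is
a regular eigenvector, then $T^nu_1=\lambda^n(u_1+nu)$. Hence the vectors
$a_n=\lambda^{-n}u_1/n$ and $b_n=u-u_1/n$ satisfy $a_n\to0$, $T^na_n\to u$,
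$b_n\to u$ and $T^nb_n\to0$. By linearity, for all $v,v'\in\E$ there are
$x_n\to v$ with $T^nx_n\to v'$. Since $\E$ is dense, $T$ is mixing.
\end{proof}

\section{Proof of Theorems~\ref{suf} and~\ref{main}}

Let $X$, $K$ and $\Lambda$ be as in Theorem~\ref{suf}. Passing to a countable
dense subset of $\Lambda$ does not change its accumulation points, so we may
assume that $\Lambda$ is countable. Fix a countable set $\Gamma$, dense in $K$,
with $\Lambda\subseteq\Gamma\subseteq K$.

Write $X=Y\oplus Z$, where $Y$ and $Z$ are closed subspaces and $Y$ has a
normalized unconditional basis $(e_n)_{n\in\N}$. Extend the coordinate
functionals $e_n^*$ to $X$ by $0$ on $Z$. There is $\kappa\geq1$ such that
\begin{equation}\label{unc}
\Bigl\|\sum_na_ne_n^*(x)e_n\Bigr\|\leq\kappa\|x\|\sup_n|a_n|
\end{equation}
for all $x\in X$ and all bounded complex sequences $(a_n)$. In particular,
$\|e_n^*\|\leq\kappa$. We write $g\otimes y$ for the operator $x\mapsto g(x)y$.

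The required operator will be a compact perturbation of a diagonal operator.
The perturbation is assembled from finite weighted shifts. The use of long
shift blocks to move eigenvalues by small perturbations is familiar from the
approximation theory of Hilbert space operators \cite{her}.

\subsection{Finite shifts}

The shift along $(e_n)$ need not be bounded. A substitute is provided by the
theorem of Brunel and Sucheston \cite{bs}.

\begin{thmB}
For every bounded sequence $(e_n)$ in a Banach space there is an infinite set
$\Omega\subseteq\N$ such that, for all $N\in\N$ and all scalars
$a_1,\dots,a_N$, the norm $\|a_1e_{n_1}+\dots+a_Ne_{n_N}\|$ has a limit as
$n_1\to\infty$, where $n_1<\dots<n_N$ run over $\Omega$.
\end{thmB}

\begin{lemma}\label{shift}
There are an infinite set $\Omega\subseteq\N$ and an increasing function
$\nu:\N\to\N$ such that
$$
\Bigl\|\sum_{k=1}^Nw_k\,e_{n_k}^*\otimes e_{n_{k-1}}\Bigr\|\leq2\kappa\max_k|w_k|
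$$
whenever $w_k\in\C$ and $n_0<\dots<n_N$ are elements of $\Omega$ with
$n_0\geq\nu(N)$.
\end{lemma}

\begin{proof}
Take $\Omega$ from Theorem~B and fix $N$. On the compact set
$\{a\in\C^N:\max_k|a_k|=1\}$ the functions $a\mapsto\|\sum a_ke_{n_k}\|$ are
equicontinuous and bounded below by $1/\kappa$. Hence they converge uniformly,
and the ratio of any two of them is at most $2$ as soon as all indices involved
are at least some $\nu(N)$. We may take $\nu$ increasing. Then, for $x\in X$,
$$
\Bigl\|\sum_{k=1}^Nw_ke_{n_k}^*(x)e_{n_{k-1}}\Bigr\|\leq
2\Bigl\|\sum_{k=1}^Nw_ke_{n_k}^*(x)e_{n_k}\Bigr\|,
$$
and it remains to apply (\ref{unc}).
\end{proof}

\subsection{Extensions in finite dimensions}

Let $V$ be a finite dimensional complex normed space, let $A\in L(V)$ satisfy
$\sigma(A)\subseteq\Gamma$, and let $\epsilon>0$.

\medskip

\noindent{\bf Definition 4.} \ An {\it $\epsilon$-extension} of $(V,A)$ is a
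pair $(V',A')$ of the following form. The space
$V'=V\oplus\spann\{f_1,\dots,f_N\}$ is obtained by adjoining $N\geq0$ new
linearly independent vectors and has the norm
$\|v+\sum a_kf_k\|=\|v\|+\sum|a_k|$. The operator $A'$ coincides with $A$ on
$V$, and
\begin{equation}\label{ext}
A'f_k=\gamma_kf_k+w_kf_{k-1}+g_k\qquad\text{for }1\leq k\leq N,
\end{equation}
where $f_0=0$, $\gamma_k\in\Gamma$, $w_k\in\{0,\epsilon\}$, $w_1=0$ and
$g_k\in V+\spann\{f_j:j<k\}$. The {\it cost} of the extension is
$\sum_k\|g_k\|$.

\medskip

Clearly $\sigma(A')\subseteq\Gamma$. An $\epsilon$-extension of an
$\epsilon$-extension of $(V,A)$ is again an $\epsilon$-extension of $(V,A)$,
and the costs add up.

\begin{lemma}\label{step}
Let $x\in V$ satisfy $(A-\mu I)^rx=0$ for some $\mu\in\C$ and $r\in\N$. Let
$(\gamma_k)_{k\in\N}$ be a sequence in $\Gamma$ with
$|\gamma_k-\mu|\leq\epsilon/2$, and let $\eta>0$. Then there are $N\in\N$, an
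$\epsilon$-extension $(V',A')$ of cost at most $\eta$ and $x'\in V'$ such that
$\|x-x'\|\leq\eta$ and $\prod_{k=1}^N(A'-\gamma_kI)x'=0$.
\end{lemma}

\begin{proof}
Let $q_N(z)=\prod_{k=1}^N(z-\gamma_k)$. Expanding $q_N$ in powers of $z-\mu$,
we get for $N\geq r$
$$
\|q_N(A)x\|\leq\sum_{j=0}^{r-1}\binom Nj\Bigl(\frac\epsilon2\Bigr)^{N-j}
\|(A-\mu I)^jx\|=O\bigl(N^r2^{-N}\epsilon^N\bigr).
$$
Hence $g=-\eta^{-1}\epsilon^{1-N}q_N(A)x$ has norm at most $\eta$ if $N$ is
large. Define the extension by $A'f_1=\gamma_1f_1+g$ and
$A'f_k=\gamma_kf_k+\epsilon f_{k-1}$ for $2\leq k\leq N$. Its cost is $\|g\|$,
and $q_N(A')f_N=\epsilon^{N-1}g$. Thus $x'=x+\eta f_N$ satisfies
$q_N(A')x'=0$.
\end{proof}

The ampleness of $\Lambda$ enters the construction only through the next lemma.

\begin{lemma}\label{move}
For all $x\in V$ and $\eta>0$ there are an $\epsilon$-extension $(V',A')$ of
cost at most $\eta$ and a linear combination $x'$ of eigenvectors of $A'$ with
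eigenvalues in $\Lambda$ such that $\|x-x'\|\leq\eta$.
\end{lemma}

\begin{proof}
The vector $x$ is a finite sum of generalized eigenvectors of $A$. We can treat
them one after another, dividing $\eta$ by their number. So we may assume that
$(A-\mu I)^rx=0$ with $\mu\in\Gamma$.

The component of $K$ containing $\mu$ contains an accumulation point $\lambda$
of $\Lambda$. By connectedness, $\mu$ and $\lambda$ are joined by a finite
sequence of points of $K$ with steps smaller than $\epsilon/4$. Since $\Gamma$
is dense in $K$, we can find $\mu_0=\mu,\mu_1,\dots,\mu_l$ in $\Gamma$ with
$|\mu_i-\mu_{i-1}|\leq\epsilon/2$ and $|\mu_l-\lambda|<\epsilon/2$.

Apply Lemma~\ref{step} $l+1$ times in succession, with $\eta/(l+1)$ in place of
$\eta$, each time to the extension and the vector obtained before. In the
$i$-th application, $1\leq i\leq l$, use the constant sequence
$\gamma_k=\mu_i$; the resulting vector is annihilated by a power of
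$z-\mu_i$ evaluated at the new operator. In the last application use a sequence
of pairwise distinct points of $\Lambda$ within distance $\epsilon/2$ of
$\mu_l$. Such a sequence exists by the choice of $\lambda$. The final vector
$x'$ satisfies $q(A')x'=0$ for a polynomial $q$ whose zeros are simple and lie
in $\Lambda$. Hence it is a linear combination of eigenvectors with eigenvalues
in $\Lambda$.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem~$\ref{suf}$]
Split the set $\Omega$ of Lemma~\ref{shift} into disjoint infinite sets
$\Omega_s$, $s\in\N$. Choose a function $\gamma:\Z_+\to\Gamma$ that takes each
value in $\Gamma$ infinitely often on each $\Omega_s$. By (\ref{unc}), there is
$D\in L(X)$ with $De_n=\gamma(n)e_n$ for $n\in\N$ and $Dz=\gamma(0)z$ for
$z\in Z$, and $\sigma(D)=K$. For $s\in\Z_+$ consider the (not closed) subspace
$$
X_s=Z+\spann\Bigl\{e_n:n\notin\bigcup_{t>s}\Omega_t\Bigr\}.
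$$
These subspaces increase and their union is dense. Hence we can choose
$x_s\in X_{s-1}$, $s\in\N$, so that every tail of $(x_s)$ is dense in $X$.

Put $T_0=D$. We construct compact operators $W_s$, $s\in\N$, such that the
following conditions hold, where $T_s=T_{s-1}+W_s$.
\begin{itemize}\itemsep0pt
\item[(i)] $\|W_s\|\leq2^{-s}$.
\item[(ii)] $W_s$ vanishes on $Z$ and on all $e_n$ with $n\notin\Omega_s$. If
$n\in\Omega_s$, then $W_se_n\in X_{s-1}+\spann\{e_j:j\in\Omega_s,\ j<n\}$.
\item[(iii)] $x_s$ lies within distance $2^{-s}$ of a linear combination of
regular eigenvectors of $T_s$ with eigenvalues in $\Lambda$, whose chains
(\ref{chain}) can be chosen in $X_s$.
\end{itemize}
Condition (ii) implies that $T_s=T_{s-1}$ on $X_{s-1}$ and that
$T_{s-1}e_n=\gamma(n)e_n$ for $n\in\Omega_s$. By induction on $s$, and on
$n\in\Omega_s$ for each $s$, it also implies that every vector of $X_s$ lies in
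a finite dimensional $T_s$-invariant subspace of $X_s$ on which $T_s$ has
spectrum in $\Gamma$.

Suppose that $W_1,\dots,W_{s-1}$ have been constructed. Take a finite
dimensional $T_{s-1}$-invariant subspace $V\subseteq X_{s-1}$ containing $x_s$
such that the restriction $A$ of $T_{s-1}$ to $V$ has spectrum in $\Gamma$.
Apply Lemma~\ref{move} to $x_s$ with $\epsilon=\eta=2^{-s}/(6\kappa)$. We get a
vector $x'$ and an extension $(V',A')$, for which we use the notation
(\ref{ext}). Choose $n_1<\dots<n_N$ in $\Omega_s$ with $n_1\geq\nu(N)$ and
$\gamma(n_k)=\gamma_k$. Let $J:V'\to X$ be the linear map that is the identity
on $V$ and sends $f_k$ to $e_{n_k}$. It is injective and $\|J\|\leq1$. Put
$$
W'=\sum_{k=1}^Ne_{n_k}^*\otimes J(w_kf_{k-1}+g_k).
$$
By Lemma~\ref{shift}, $\|W'\|\leq2\kappa\epsilon+\kappa\eta=2^{-s-1}$.
Moreover, $(T_{s-1}+W')J=JA'$. Hence $Jx'$ is a linear combination of norm one
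eigenvectors $h_{1,0},\dots,h_{r,0}\in J(V')$ of $T_{s-1}+W'$ with eigenvalues
$\lambda_1,\dots,\lambda_r\in\Lambda$, and $\|x_s-Jx'\|\leq2^{-s}$.

It remains to make these eigenvectors regular. For $1\leq i\leq r$ choose
pairwise disjoint increasing sequences $(m_{i,k})_{k\in\N}$ in $\Omega_s$ whose
terms exceed $n_1,\dots,n_N$ and satisfy $m_{i,k}\geq\nu(k)$ and
$\gamma(m_{i,k})=\lambda_i$. Put $h_{i,k}=e_{m_{i,k}}$ for $k\in\N$ and
$$
W''=\delta\sum_{i=1}^r\lambda_i\Bigl(e^*_{m_{i,1}}\otimes h_{i,0}+
\sum_{j=0}^\infty\ \sum_{2^j<k\leq2^{j+1}}\frac1{\sqrt k}\,
e^*_{m_{i,k}}\otimes h_{i,k-1}\Bigr).
$$
By Lemma~\ref{shift}, the innermost sum has norm at most $2\kappa2^{-j/2}$.
Thus $W''$ is compact, and $\|W''\|\leq2^{-s-1}$ for a sufficiently small
$\delta>0$. The operator $W_s=W'+W''$ satisfies (i) and (ii). Since $W''$
vanishes on $J(V')$, we have
$$
T_sh_{i,0}=\lambda_ih_{i,0},\qquad
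T_sh_{i,k}=\lambda_i\bigl(h_{i,k}+\delta k^{-1/2}h_{i,k-1}\bigr)\quad
\text{for }k\in\N.
$$
Hence, for each $i$, the vectors $u_k=\delta^{-k}\sqrt{k!}\,h_{i,k}\in X_s$
satisfy (\ref{chain}) for $T_s$. This proves (iii) and completes the induction.

Now let $T=D+\sum_sW_s$. By (i), $T-D$ is compact. By (ii), $T$ coincides with
$T_s$ on $X_s$. By (iii), the regular eigenvectors of $T$ with eigenvalues in
$\Lambda$ span a dense subspace of $X$. Theorem~\ref{crit} shows that $T$ is
frequently hypercyclic and mixing.

If $\mu\in\Gamma$, then $D-\mu I$ has infinite dimensional kernel, so $T-\mu I$
is not a Fredholm operator and $\mu\in\sigma(T)$. Since $\Gamma$ is dense in
$K$, we get $K\subseteq\sigma(T)$. If $\mu\notin K$, then $D-\mu I$ is
invertible, so $T-\mu I$ is a Fredholm operator of index $0$. Its range
contains all eigenvectors of $T$ with eigenvalues in $\Lambda$ and is therefore
dense. Hence $T-\mu I$ is invertible. Thus $\sigma(T)=K$.
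\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
Theorem~\ref{suf} with $\Lambda=K\cap\T$ shows that (a) implies (b). It is
clear that (b) implies (c) and that (c) implies (d). By Theorem~\ref{nec}, (d)
implies (a).
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{chaos}$]
Let $\Lambda$ be the set of roots of unity in $K$. If it is ample, the operator
of Theorem~\ref{suf} is chaotic. Conversely, let $T$ be chaotic with
$\sigma(T)=K$ and assume that $\Lambda$ is not ample. Take $F$ as in
Lemma~\ref{clopen}, the associated Riesz projection $P\neq0$, and $q\in\N$ such
that $\lambda^q=1$ for all $\lambda\in F\cap\Lambda$. If $x$ is periodic, then
$Px$ is a sum of eigenvectors with eigenvalues in $F\cap\Lambda$, and so
$P(T^q-I)x=0$. Since periodic points are dense, $P(T^q-I)=0$. This contradicts
Theorem~A.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{real}$]
Necessity follows from Theorem~\ref{nec} and the symmetry of the spectrum of a
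real operator. Conversely, let $K$ be admissible and symmetric, and let $T$ be
a frequently hypercyclic operator with spectrum $K$ on the complex space $c_0$
or $\ell_p$. Over $\R$ this space is isomorphic to its real counterpart. The
spectrum of $T$ regarded as a real operator is the union of $K$ and its mirror
image, that is, $K$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{gowers}$]
Let $T\in L(X_G)$ be hypercyclic. Write $T=D+S$ with $D$ diagonal and $S$
strictly singular. For $\mu\in\C\setminus\R$ consider the real polynomial
$p(t)=(t-\mu)(t-\overline\mu)$. It is bounded away from $0$ on $\R$, so $p(D)$
is invertible. The difference $p(T)-p(D)$ is strictly singular. Hence $p(T)$ is
a Fredholm operator of index $0$, see \cite[Proposition~2.c.10]{lt}. By
Theorem~A it has dense range and is therefore invertible. Thus
$\mu\notin\sigma(T)$. We have shown that $\sigma(T)\cap\T\subseteq\{-1,1\}$. By
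Theorem~\ref{nec}, $T$ is not reiteratively hypercyclic.
\end{proof}

\section{Concluding remarks}

\noindent{\bf 1.} \ A vector $x$ is called {\it reiteratively recurrent} for
$T$ if $\{n:T^nx\in U\}$ has positive upper Banach density for each
neighborhood $U$ of $x$, see \cite{bglp}. Theorem~\ref{density} identifies
these vectors when $X$ is complex and $\sigma(T)\cap\T$ is finite: they are
exactly the finite sums of eigenvectors with unimodular eigenvalues. Indeed,
let $x$ be reiteratively recurrent, normalized so that $\|x\|<1$. If
$p(T)x\neq0$, then for suitable $f$ and $\epsilon$ the set (\ref{setA})
contains all return times to a neighborhood of $x$, which is impossible. Thus
$p(T)x=0$, and the zeros of $p$ are simple and unimodular. The converse is
clear.

\smallskip

\noindent{\bf 2.} \ Some hypothesis on $X$ is needed in Theorem~\ref{main},
since a complex hereditarily indecomposable space carries no frequently
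hypercyclic operator at all \cite{shk}. The existence theorem of \cite{dfgp}
assumes only an unconditional Schauder decomposition. Our proof does not cover
this case, because Lemma~\ref{shift} uses a complemented unconditional basic
sequence.

\smallskip

{\bf Question 2.} \ Let $X$ be a separable complex Banach space with an
unconditional Schauder decomposition. Is every admissible set the spectrum of a
frequently hypercyclic operator on $X$?

\smallskip

\noindent{\bf 3.} \ An operator that has an ergodic invariant probability
measure with full support is frequently hypercyclic, so its spectrum is
admissible. The proof of Theorem~\ref{crit} does not produce such a measure.

\smallskip

{\bf Question 3.} \ Which admissible sets are spectra of operators on $\ell_2$
that have an ergodic invariant probability measure with full support?

\end{document}
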